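\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[height=22.5cm,width=15.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introK}{Theorem~\ref{Thm:Kaehler}}
\newtheorem*{introS}{Theorem~\ref{Thm:Signature}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}_\Gamma}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{Schottky groups acting on compact K\"ahler manifolds}
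\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the compact K\"ahler manifolds whose connected automorphism group
contains a Schottky group. In particular, a homogeneous rational manifold admits
a Schottky group if and only if its signature vanishes, and we list the
exceptions. We also prove that every Schottky group contained in a connected
reductive group is Anosov and describe its limit set. As an application we
obtain all domains in homogeneous rational manifolds on which a non-Abelian free
subgroup of the connected automorphism group acts properly with compact
quotient. Finally, we remove the hypothesis of a hypersurface orbit from the
classification of movable Schottky pairs due to Miebach and Oeljeklaus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected compact complex manifold and let $r\geq2$. Suppose that
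$U_1,V_1,\dotsc,U_r,V_r$ are non-empty open subsets of $X$ with pairwise
disjoint closures and that $\gamma_1,\dotsc,\gamma_r\in\Aut(X)$ satisfy
\begin{equation*}
\gamma_j(U_j)=X\setminus\ol{V_j}.
\end{equation*}
Then $\Gamma=\langle\gamma_1,\dotsc,\gamma_r\rangle$ is called a \emph{Schottky
group} of rank $r$. It is a free group, and it acts freely and properly with
compact quotient on an open subset $\U$ of $X$. We make no assumption on the
shape of $U_j$ and $V_j$, and cyclic groups are excluded throughout.

On the Riemann sphere these groups are classical. Nori~\cite{No} found examples
on $\PP_{2n+1}$, whose quotients were studied by L\'arusson~\cite{La} and by
Seade and Verjovsky~\cite{SV}, while Cano~\cite{Ca} proved that there are none
on $\PP_{2n}$. In~\cite{MO} Miebach and Oeljeklaus obtained Schottky groups from
\emph{movable Schottky pairs}, that is, from $\C^*$-actions with two fixed
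components which are free elsewhere and whose fixed point set has arbitrarily
many disjoint translates. Their main result~\cite[Theorem~4.2]{MO} concerns
those pairs in a homogeneous rational manifold $G/Q$ that come from a real form
of $G$ with a compact hypersurface orbit. It says that the movable ones live on
$\PP_{2n+1}$, on the quadric $Q_{4n+2}$ and on the isotropic Gra{\ss}mannian
$\mathrm{IGr}_n(\C^{2n+1})$. They also gave examples on $Q_{2n+1}$.

Many more examples are provided by Anosov subgroups of $G$. Extending work of
Guichard and Wienhard~\cite{GW}, Kapovich, Leeb and Porti~\cite{KLP} associate
to such a group and to a suitable \emph{balanced ideal} in the Weyl group an
open subset of $G/Q$ with compact quotient; see~\cite{DS} for the deformation
theory of these quotients. Stecker~\cite{St} showed that, for groups which are
Anosov with respect to a Borel subgroup, essentially all cocompact domains are
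of this form, and he determined the flag manifolds of $\mathrm{SL}(n,\C)$ on
which they exist. These results take the Anosov property as a hypothesis, so
they do not exclude Schottky groups on any manifold. Limit sets and proper
discontinuity for arbitrary discrete subgroups of $G$ are the subject of the
recent monograph~\cite{CLSS}.

In this paper we solve the existence problem with no hypothesis on the way the
group is constructed, and without assuming that $X$ is homogeneous. If $X$ is
K\"ahler, then $\Aut^0(X)$ is an extension of a compact torus by a connected
linear algebraic group $G_X$. Our main result is the following criterion.

\begin{introK}
Let $X$ be a connected compact K\"ahler manifold, let $H$ be a maximal torus of
$G_X$ and let $w_0$ be the longest element of the Weyl group. Then $\Aut^0(X)$
contains a Schottky group if and only if $w_0$ maps no connected component of
$X^H$ to itself. In this case it contains Schottky groups of every rank
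$r\geq2$.
\end{introK}

If $\Aut(X)$ has finitely many components, e.g.\ if $X$ is Fano, one may replace
$\Aut^0(X)$ by $\Aut(X)$. We do not know whether this is true in general. For
homogeneous rational manifolds the criterion turns out to be topological. We
define the signature to be zero in odd complex dimension.

\begin{introS}
A homogeneous rational manifold admits a Schottky group if and only if its
signature is zero. The ones that do not are exactly the products of manifolds
from the following list:
\begin{enumerate}[(1)]
\item manifolds of flags in $\C^n$ for which at most one of the successive
quotients has odd dimension;
\item the quadrics $Q_{4m}$;
\item the Cayley plane $E_6/P_1$ and the manifold $E_6/P_{1,6}$.
\end{enumerate}
\end{introS}

In the homogeneous case the existence statement can also be deduced
from~\cite{KLP} by constructing a balanced ideal, compare~\cite{St}. The new
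point here is the converse, which to our knowledge was available for arbitrary
Schottky groups only on $\PP_{2n}$.

We then describe the groups themselves. By Theorem~\ref{Thm:Anosov}, every
Schottky group in a connected reductive subgroup of $G_X$ is Anosov, and
$X\setminus\U$ is a Cantor family of translates of one explicit compact set. For
Nori's groups the Anosov property was observed in~\cite{GW}. As a consequence
we obtain a converse to the theorem of Kapovich, Leeb and Porti: if a free
subgroup of $G$ of rank $r\geq2$ acts properly and cocompactly on a domain in
$G/Q$, then it is Anosov and the domain comes from a balanced ideal
(Corollary~\ref{Cor:Converse}). For free groups and connected domains in complex
flag manifolds this removes the Anosov hypothesis from Stecker's theorem.
Finally, Theorem~\ref{Thm:Pairs} shows that, up to a direct factor, the three
families of~\cite[Theorem~4.2]{MO} are the only movable Schottky pairs in
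homogeneous rational manifolds, and that exactly two more families appear if the
$\C^*$-action need not be free.

The paper is organized as follows. Section~2 contains the topological facts
about Schottky groups that we need. The existence criterion is proved in
Section~3 and the structure theorem in Section~4. In Section~5 we carry out the
two classifications for homogeneous rational manifolds.

\section{Schottky groups and their domains}

In this section $X$ is any connected compact complex manifold. We put the
definition into a symmetric form and show that it covers all cocompact actions
of non-Abelian free groups on domains in $X$, provided that $b_1(X)=0$.

\subsection{A reformulation}

Let $\Gamma$ be a Schottky group and put
$S=\{\gamma_1^{\pm1},\dotsc,\gamma_r^{\pm1}\}$, $D_{\gamma_j}=\ol{V_j}$ and
$D_{\gamma_j^{-1}}=\ol{U_j}$. The sets $D_s$ are non-empty, compact and pairwise
disjoint, and
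\begin{equation}\label{Eqn:pingpong}
X=D_s\cup s(D_{s^{-1}})\quad\text{for all }s\in S.
\end{equation}
We regard them as part of the data, and we fix open neighborhoods $O_s$ of $D_s$
with pairwise disjoint closures. Conversely, any such family $(D_s)$ defines a
Schottky group: take $V_j=O_{\gamma_j}$ and
$U_j=\gamma_j^{-1}(X\setminus\ol{V_j})\subset D_{\gamma_j^{-1}}$.

By~\eqref{Eqn:pingpong} we have $s(O_{s'})\subset D_s$ for $s'\neq s^{-1}$, and
a reduced word $s_1\dotsm s_n$ maps $X\setminus D_{s_n^{-1}}$ into $D_{s_1}$.
Let $\partial\Gamma$ be the Cantor set of infinite reduced words. For
$z=s_1s_2\dotsm\in\partial\Gamma$ we form the decreasing intersection
\begin{equation}\label{Eqn:fibre}
\Lambda_z:=\bigcap_{n\geq0}s_1\dotsm s_n(D_{s_{n+1}})
=\bigcap_{n\geq1}s_1\dotsm s_n(O_{s_{n+1}}),
\end{equation}
and we set $\U:=X\setminus\bigcup_z\Lambda_z$. By the usual ping-pong argument,
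$\Gamma$ is free and acts freely, properly and cocompactly on the open set $\U$.

\begin{lem}\label{Lem:subgroups}
The commutator subgroup of a Schottky group, as well as every subgroup of finite
index, contains a Schottky group.
\end{lem}

\begin{proof}
Condition~\eqref{Eqn:pingpong} remains true, with the same sets, if $\gamma_j$
is replaced by a reduced word that begins and ends with $\gamma_j$. We may use
the words $\gamma_1\gamma_2\gamma_1^{-2}\gamma_2^{-1}\gamma_1$ and
$\gamma_2\gamma_1\gamma_2^{-2}\gamma_1^{-1}\gamma_2$ in the first case, and
powers of $\gamma_1$ and $\gamma_2$ in the second.
\end{proof}

\subsection{Cocompact actions of free groups}

The next statement is a topological analogue of Maskit's characterization of
Schottky groups on $\PP_1$, see~\cite{Ma}. A \emph{domain} is a non-empty
connected open set, and $\Gamma$ always carries the discrete topology.

\begin{prop}\label{Prop:Maskit}
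Suppose that $b_1(X)=0$. Let $\Gamma\subset\Aut(X)$ be a free group of rank
$r\geq2$ that acts properly and cocompactly on a domain $\Omega\subset X$. Then
$\Gamma$ is a Schottky group with $\U=\Omega$.
\end{prop}

\begin{proof}
Let $S$ consist of a basis of $\Gamma$ and its inverses, and let $T$ be the
Cayley tree. Since $\Gamma$ is torsion-free, it acts freely on $\Omega$. As $T$
is contractible, there is a continuous equivariant map $\psi\colon\Omega\to T$.
It is proper because $\Omega/\Gamma$ is compact, and surjective because its
image is connected and invariant. Let $p_s\colon T\to[0,1]$ be the nearest point
projection onto the edge from $e$ to $s$, with $p_s(e)=0$, and let
$M\subset\Omega$ be the preimage under $\psi$ of the union of these $2r$ closed
edges.

Outside the compact set $M$ the function $p_s\circ\psi$ takes only the values
$0$ and $1$. Hence its class modulo $\Z$ extends by zero to a continuous map
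$X\to\R/\Z$. Since $b_1(X)=0$ and $\Omega$ is connected, this map has a
continuous lift $f_s\colon X\to\R$ that equals $p_s\circ\psi$ on $\Omega$. We
have
\begin{equation}\label{Eqn:fs}
f_s\circ s=1-f_{s^{-1}},
\end{equation}
because the two sides agree on $\Omega$ and agree modulo $\Z$ on $X$.

The $f_s$ are constant on each component of $X\setminus M$, and each such
component meets $\Omega$, since it has a boundary point in $M$. Therefore at
every point of $X$ at most one $f_s$ is non-zero, and at every point of
$X\setminus M$ one of them equals $1$. Together with~\eqref{Eqn:fs} this shows
that the sets $D_s:=\{f_s\geq1/2\}$ are pairwise disjoint and
satisfy~\eqref{Eqn:pingpong}.

If $x\in\Omega$ lies in $s_1\dotsm s_n(D_{s_{n+1}})$ for a reduced word
$s_1\dotsm s_{n+1}$, then $\psi(x)$ has distance at least $n$ from $e$. Thus
$\Omega\subset\U$. If $x\notin\Omega$, there is $s_1$ with $f_{s_1}(x)=1$.
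By~\eqref{Eqn:fs} the function $f_{s_1^{-1}}$ vanishes at
$s_1^{-1}x\notin\Omega$, so $f_{s_2}(s_1^{-1}x)=1$ for some $s_2\neq s_1^{-1}$.
Continuing in this way we find $z$ with $x\in\Lambda_z$.
\end{proof}

\section{The existence criterion}

In this section we prove the main result. From now on $X$ is a connected compact
K\"ahler manifold.

\subsection{Notation and statement}\label{Subs:Notation}

By Fujiki~\cite{Fu} and Lieberman~\cite{Li}, $\Aut^0(X)$ has a normal subgroup
$G_X$ which is a connected linear algebraic group, such that $\Aut^0(X)/G_X$ is
a compact torus and the action $G_X\times X\to X$ extends meromorphically to an
algebraic compactification of $G_X$.

Let $G$ be a connected algebraic subgroup of $G_X$, with unipotent radical $R$
and Levi decomposition $G=L\ltimes R$. We choose opposite Borel subgroups
$B=B^+$ and $B^-$ of $L$, put $H=B^+\cap B^-$, and take a maximal compact
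subgroup $K$ of $L$ such that $H=(H\cap K)\exp(\lie{a})$ with
$\lie{a}=i\operatorname{Lie}(H\cap K)$. Let $W$ be the Weyl group and let
$w\in K$ represent its longest element $w_0$. The group $W$ acts on the finite
set $\F$ of connected components of $X^H$.

\begin{thm}\label{Thm:Kaehler}
The group $G$ contains a Schottky group if and only if $w_0$ has no fixed point
in $\F$, and then it contains Schottky groups of every rank $r\geq2$. Moreover,
$\Aut^0(X)$ contains a Schottky group if and only if $G_X$ does.
\end{thm}

The last assertion follows from Lemma~\ref{Lem:subgroups}, since $G_X$ contains
all commutators of $\Aut^0(X)$. The same lemma allows us to pass from $\Aut(X)$
to $\Aut^0(X)$ when the index is finite.

We recall some standard facts, see~\cite{Fr} and~\cite{At}. With respect to a
$K$-invariant K\"ahler form the $K$-action has an equivariant moment map. Thus
we have functions $\mu^h$, depending linearly on $h\in\lie{a}$, such that
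$\mu^h\circ w=\mu^{w_0h}$ and $e^{th}$ is the gradient flow of $\mu^h$. Each
$\mu^h$ is a Morse--Bott function whose critical set is the fixed point set
$X^h$ of the flow, and its maximum is attained on a single component of $X^h$.
The limits
\begin{equation*}
\ell_\pm(x):=\lim_{t\to\pm\infty}e^{th}x\in X^h
\end{equation*}
exist and are approached exponentially fast. For generic $h$ we have $X^h=X^H$.
Hence every non-empty compact $H$-stable set meets $X^H$.

The centralizer $Z_G(h)$ is the centralizer of a torus. It is therefore
connected and stabilizes each component of $X^h$. Let $P^+(h)$ and $P^-(h)$ be
the algebraic groups generated by $Z_G(h)$ and the unipotent groups
$\exp(\C\eta)$, where $\eta\in\lie{g}$ runs through the eigenvectors of $\ad h$
with positive, respectively negative, eigenvalue. For such $\eta$ the element
$e^{th}e^\eta e^{-th}$ tends to $e$ as $t\to\mp\infty$. Consequently,
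\begin{equation}\label{Eqn:cells}
\text{$\ell_\mp(px)$ and $\ell_\mp(x)$ lie in the same component of $X^h$ for
all $p\in P^\pm(h)$.}
\end{equation}
The set $P^+(h)P^-(h)$ is Zariski open in $G$, since the Lie algebras of the two
factors span $\lie{g}$. If $h$ is dominant, then $B^\pm\subset P^\pm(h)$.

Every $g\in G$ is a product $g=g_eg_hg_u$ of commuting elements, where $g_e$
lies in a compact subgroup, $g_u$ is unipotent, and the \emph{hyperbolic part}
$g_h$ is conjugate to $e^h$ for a dominant $h\in\lie{a}$. The conjugacy class of
$g_h$ depends only on the image of $g$ in $G/R\simeq L$.

\begin{lem}\label{Lem:unipotent}
Let $u\in G$ be unipotent. For every $x\in X$ the sequences $u^nx$ and $u^{-n}x$
converge to the same point. The Lipschitz constant of $u^n$ grows at most
polynomially in $|n|$.
\end{lem}

\begin{proof}
The map $\C\times X\to X$, $(t,x)\mapsto u^tx$, extends meromorphically to
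$\PP_1\times X$. Its restriction to $\PP_1\times\{x\}$ is meromorphic, hence
holomorphic, which gives the first claim. Choose a modification
$\pi\colon\widetilde X\to\PP_1\times X$, with $\widetilde X$ smooth and $\pi$
biholomorphic over $\C\times X$, on which the map becomes holomorphic. The
Jacobian of $\pi$ vanishes only over $t=\infty$. By the Nullstellensatz and
compactness, its norm with respect to Hermitian metrics is at least
$c(1+|t|)^{-m}$ for some $c,m>0$. Cramer's rule now bounds the differential of
$\pi^{-1}$, and hence that of $u^t$, by a multiple of $(1+|t|)^m$.
\end{proof}

\subsection{Attractors and repellers}

A \emph{Schottky triple} $(g,A_+,A_-)$ consists of $g\in G$ and disjoint compact
sets $A_\pm\subset X$ with $g(X\setminus A_-)\subset A_+$. Then
$g^{\pm1}(A_\pm)\subset A_\pm$, and we call the compact $g$-invariant sets
\begin{equation*}
\Lambda_\pm:=\bigcap_{n\geq0}g^{\pm n}(A_\pm)
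\end{equation*}
the \emph{attractor} and the \emph{repeller} of the triple. If
$x\notin\Lambda_\mp$, then $g^{\pm n}x\in A_\pm$ for all large $n$.

We say that $h\in\lie{g}$ is \emph{adapted} to a pair $(\Lambda_+,\Lambda_-)$ of
disjoint compact sets if, for all neighborhoods $N_\pm$ of $\Lambda_\pm$, we
have $e^{th}(X\setminus N_-)\subset N_+$ for all large $t$. Taking $N_+$ and
$N_-$ disjoint, one sees that a sum of commuting adapted elements is adapted.

The following lemma says that attractors only see the hyperbolic part. On flag
manifolds this principle can be found in~\cite{FPS}. The argument for~(c) is a
standard one from~\cite{Co}.

\begin{lem}\label{Lem:attractor}
Let $(g,A_+,A_-)$ be a Schottky triple with $g_h=e^h$, $h\in\lie{a}$. Then
\begin{enumerate}[(a)]
\item every component of $X^h$ lies in $\Lambda_+$ or in $\Lambda_-$,
\item $\Lambda_\pm=\{x\in X;\ \ell_\mp(x)\in\Lambda_\pm\}$, and this set is
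$P^\pm(h)$-stable, and
\item $h$ is adapted to $(\Lambda_+,\Lambda_-)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $n_k\to\infty$ with $g_e^{n_k}\to e$. For $x\in X^h$ the sequences
$g^{n_k}x$ and $g^{-n_k}x$ have the same limit by Lemma~\ref{Lem:unipotent}. If
$x\notin\Lambda_+\cup\Lambda_-$, this limit lies in $A_+\cap A_-$, which is
empty. This proves~(a).

Let $x\in X$ and let $E$ be the component of $X^h$ containing $\ell_+(x)$. It is
stable under $g_e,g_u\in Z_G(h)$. The distance from $e^{nh}x$ to $E$ decays
exponentially, while the Lipschitz constant of $g_e^ng_u^n$ grows at most
polynomially. Hence the distance from $g^nx$ to $E$ tends to zero. If
$x\in\Lambda_-$, it follows that $E$ meets $\Lambda_-$, so $E\subset\Lambda_-$.
If $x\notin\Lambda_-$, then $E$ meets $A_+$, so $E\subset\Lambda_+$. This gives
the formula for $\Lambda_-$, and the one for $\Lambda_+$ is obtained from
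$g^{-1}$. The stability follows from~(a) and~\eqref{Eqn:cells}.

Suppose that~(c) fails. Then there are open neighborhoods $N_\pm$ with
$\ol{N_+}\cap\Lambda_-=\emptyset$, points $x_n\to x$ of $X\setminus N_-$, and
times $t_n\to\infty$ with $e^{t_nh}x_n\notin N_+$. By~(a) and~(b) the fixed
point $\ell_+(x)$ lies in $\Lambda_+$. Choose $\tau_n\leq t_n$ with
$e^{\tau_nh}x_n\to\ell_+(x)$. For large $n$ let $\sigma_n$ be the first time
after $\tau_n$ at which the trajectory of $x_n$ meets $\partial N_+$. Then
$\sigma_n-\tau_n\to\infty$. Hence an accumulation point $y\in\partial N_+$ of
the $e^{\sigma_nh}x_n$ has its whole backward trajectory in $\ol{N_+}$. By~(a)
and~(b) we get $y\in\Lambda_+\subset N_+$, a contradiction.
\end{proof}

\subsection{The condition is necessary}

We call a compact set $A\subset X$ \emph{displaceable} if $gA\cap A=\emptyset$
for some $g\in G$. The elements $g$ that displace $A$ form an open set, which is
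invariant under left and right multiplication by the stabilizer of $A$.

Let $\Gamma\subset G$ be a Schottky group. After conjugation we may assume that
the hyperbolic part of $\gamma_1$ is $e^h$ with $h$ dominant. The attractor
$\Lambda_+$ and the repeller $\Lambda_-$ of
$(\gamma_1,D_{\gamma_1},D_{\gamma_1^{-1}})$ are displaced by $\gamma_2$, which
maps them into $D_{\gamma_2}$. Since $\Lambda_\pm$ is $B^\pm$-stable and
$B^\pm wRB^\pm$ is dense in $G$, there are $w_\pm\in wR$ with
\begin{equation*}
w_\pm(\Lambda_\pm)\cap\Lambda_\pm=\emptyset.
\end{equation*}

If $R$ is trivial, this is all we need. In general we first construct a triple
whose hyperbolic part is inverted by $w$. Choose compact neighborhoods $N_\pm$
of $\Lambda_\pm$ that are displaced by $w_\pm$. By Lemma~\ref{Lem:attractor}(c)
there is $t>0$ with $e^{th}(X\setminus N_-)\subset N_+$, or equivalently
$e^{-th}(X\setminus N_+)\subset N_-$. The four factors of
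\begin{equation*}
g:=e^{th}\,w_-\,e^{-th}\,w_+^{-1}
\end{equation*}
map successively
\begin{equation*}
X\setminus w_+(N_+)\longrightarrow X\setminus N_+\longrightarrow N_-
\longrightarrow X\setminus N_-\longrightarrow N_+.
\end{equation*}
Thus $(g,N_+,w_+(N_+))$ is a Schottky triple, and both of its sets are
displaceable. The image of $g$ in $L$ is $e^{h'}$, where $h':=t(h-w_0h)$
satisfies $w_0h'=-h'$. We conjugate the triple so that $g_h=e^{h'}$ and denote
its attractor and repeller by $\Lambda'_\pm$. They are displaceable and
$P^\pm(h')$-stable. Since
\begin{equation*}
P^\pm(h')\,w\,P^\pm(h')=P^\pm(h')P^\mp(h')\,w
\end{equation*}
is dense in $G$, both $\Lambda'_+$ and $\Lambda'_-$ are displaced by $w$ itself.
By Lemma~\ref{Lem:attractor}(a) every $F\in\F$ lies in one of these two sets,
and hence $w_0F\neq F$.

\subsection{The condition is sufficient}\label{Subs:Construction}

The construction combines the cross sections of Bia\l ynicki-Birula and
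Sommese~\cite{BS} with the idea, used in~\cite{KLP} for flag manifolds, of
dividing the fixed points into two halves by a linear functional.

Suppose that $w_0$ has no fixed point in $\F$. In particular $L$ is not a torus.
Let $\lie{a}_{\pm1}$ be the eigenspaces of $w_0$ in $\lie{a}$. The space
$\lie{a}_{-1}$ contains the sum of the positive coroots, which is regular and
dominant. We can therefore choose a dominant $h\in\lie{a}_{-1}$ and an element
$h'\in\lie{a}_{+1}$ which are generic, in the sense that $ih$ and $ih'$ generate
dense one-parameter subgroups of the compact tori $\exp(i\lie{a}_{-1})$ and
$\exp(i\lie{a}_{+1})$. Then $X^h\cap X^{h'}=X^H$.

The element $w$ acts as an involution on the set of components of $X^h$, and it
stabilizes none of them. Indeed, if $wE=E$, then the locus where the
$w$-invariant function $\mu^{h'}|_E$ is maximal would be a $w$-stable component
of $E^{h'}$, hence of $X^H$. As $\mu^h\circ w=-\mu^h$, we can select from each
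pair $\{E,wE\}$ one component on which $\mu^h\geq0$. We call it positive and the
other one negative. Put
\begin{align*}
\Lambda_+&:=\{x\in X;\ \text{$\ell_-(x)$ lies in a positive component}\},\\
\Lambda_-&:=\{x\in X;\ \text{$\ell_+(x)$ lies in a negative component}\}.
\end{align*}
Then $\Lambda_-=w\Lambda_+$, and $\Lambda_+$ is $B$-stable by~\eqref{Eqn:cells}.

Let $\chi$ be a smooth function that equals $1$ near the positive components and
$-1$ near the negative ones. For small $\varepsilon>0$ the function
$\varphi:=\mu^h+\varepsilon\chi$ has positive derivative along the flow on
$X\setminus X^h$, because the support of $d\chi$ is a compact subset of
$X\setminus X^h$. Moreover, $\varphi>0$ on the positive components and
$\varphi<0$ on the negative ones. For $t>0$ set
\begin{equation*}
U(t):=e^{-th}\{\varphi<0\}\quad\text{and}\quad V(t):=e^{th}\{\varphi>0\}.
\end{equation*}
Their closures are $e^{-th}\{\varphi\leq0\}$ and $e^{th}\{\varphi\geq0\}$. These
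are disjoint and decrease to $\Lambda_-$ and $\Lambda_+$ as $t\to\infty$. In
particular, $\Lambda_-$ and $\Lambda_+$ are compact and disjoint. Furthermore
$e^{2th}U(t)=X\setminus\ol{V(t)}$.

Two points of $L/B$ are called opposite if they form a translate of the pair
$(eB,wB)$. If $lB$ and $l'B$ are opposite, then
$l\Lambda_+\cap l'\Lambda_+=\emptyset$. The points opposite to a given one form
a dense open set, so there exist $2r$ pairwise opposite points. We write them as
$f_jB$ and $f_jwB$ with $f_1,\dotsc,f_r\in L$. The $2r$ sets $f_j\Lambda_\pm$
are pairwise disjoint. Hence, for large $t$, the sets $U_j:=f_jU(t)$ and
$V_j:=f_jV(t)$ have pairwise disjoint closures, and the automorphisms
$\gamma_j:=f_je^{2th}f_j^{-1}$ generate a Schottky group of rank $r$. This
completes the proof of Theorem~\ref{Thm:Kaehler}.\qed

\begin{ex}
Suppose that $\dim_\C X$ is odd and that $\mathrm{SL}(2,\C)$ acts on $X$ in such
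a way that $X^H$ is finite. At a point of $X^H$ fixed by $w$ the tangent weights
would be non-zero and symmetric about $0$, which is impossible in odd dimension.
Thus $X$ admits Schottky groups. This applies to the quintic del Pezzo threefold
and to the Mukai--Umemura threefold.
\end{ex}

\begin{ex}
Let $X$ be the blow-up of $\PP_3$ at $[1:0:0:0]$. This is a Fano manifold with
$L\simeq\mathrm{GL}(3,\C)$, and $w_0$ fixes the point $[0:0:1:0]$ of the finite
set $X^H$. Hence $X$ admits no Schottky group, although its signature is zero.
\end{ex}

\section{The limit set of a Schottky group}

In this section we assume that $G=L$ is reductive, and we describe all Schottky
groups contained in $G$.

\subsection{Anosov subgroups}

Write $g\in G$ as $g=ke^{a(g)}k'$ with $k,k'\in K$ and $a(g)\in\lie{a}$
dominant. Let $P\supset B$ be a proper parabolic subgroup with Weyl group $W_P$.
Suppose that $P$ is \emph{self-opposite}, i.e., that $w_0$ normalizes $W_P$. Two
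points of $G/P$ are \emph{opposite} if they form a translate of $(eP,wP)$. The
points opposite to a given one form a dense open Schubert cell.

A finitely generated group $\Gamma\subset G$ with word length $|\cdot|$ is
\emph{$P$-Anosov} if there are $c,c'>0$ such that
\begin{equation}\label{Eqn:Anosov}
\alpha\bigl(a(\gamma)\bigr)\geq c|\gamma|-c'
\end{equation}
for all $\gamma\in\Gamma$ and all simple roots $\alpha$ with
$s_\alpha\notin W_P$. By~\cite{KLP2} and~\cite{BPS} this agrees with the
definition in~\cite{GW}. Such a group is hyperbolic and has a continuous
equivariant \emph{limit map} $\xi\colon\partial\Gamma\to G/P$, which sends
distinct points to opposite points. If $\gamma$ has infinite order and
attracting fixed point $z\in\partial\Gamma$, then $\gamma^ny\to\xi(z)$ for all
$y$ in a dense open subset of $G/P$.

For $I\subset\F$ we define
\begin{equation*}
\Phi_I:=\{x\in X;\ \text{every $F\in\F$ that meets $\ol{Hx}$ belongs to $I$}\}.
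\end{equation*}
Note that $\Phi_I\cap X^H=\bigcup_{F\in I}F$ and that $v\Phi_I=\Phi_{vI}$ for
$v\in W$.

\begin{thm}\label{Thm:Anosov}
Let $G\subset G_X$ be connected and reductive, and let $\Gamma\subset G$ be a
Schottky group. Then there is a decomposition $\F=I\sqcup w_0I$ such that
\begin{enumerate}[(a)]
\item the set $\Phi_I$ is compact, and its stabilizer $P$ in $G$ is a proper
self-opposite parabolic subgroup containing $B$,
\item the group $\Gamma$ is $P$-Anosov, and
\item $\Lambda_z=\xi(z)\Phi_I$ for every $z\in\partial\Gamma$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the set $I$.} In the situation of Lemma~\ref{Lem:attractor} let
$J$ be the set of $F\in\F$ contained in $\Lambda_+$. Since $\Lambda_+$ is
compact and $H$-stable, we have $\Lambda_+\subset\Phi_J$. If $x\notin\Lambda_+$,
then the compact $H$-stable set $\ol{Hx}\cap\Lambda_-$ contains $\ell_-(x)$ and
therefore meets $X^H$. Hence $\Lambda_+=\Phi_J$, and in the same way
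$\Lambda_-=\Phi_{\F\setminus J}$. If $h$ is dominant, then $\Phi_J$ and
$w\Phi_{\F\setminus J}$ are $B$-stable.

We apply this to conjugates of the triples
$(\gamma_j,D_{\gamma_j},D_{\gamma_j^{-1}})$. We obtain sets $I_s\subset\F$,
$s\in S$, such that $\Phi_{I_s}$ is compact and $B$-stable, has a translate
contained in $D_s$, and
\begin{equation*}
w_0I_{s^{-1}}=\F\setminus I_s.
\end{equation*}
Let $s'\neq s^{-1}$. Then $\Phi_{I_{s'}}$ is disjoint from a translate of
$\Phi_{I_{s^{-1}}}$. Since $BwB$ is dense, it is disjoint from
$w\Phi_{I_{s^{-1}}}=\Phi_{\F\setminus I_s}$, so that $I_{s'}\subset I_s$. By
symmetry $I_{s'}=I_s$. As $r\geq2$, all the $I_s$ are equal to one set $I$, and
$\F=I\sqcup w_0I$.

The stabilizer $P$ of $\Phi:=\Phi_I$ contains $B$ but not $w$, so it is a proper
parabolic subgroup. Its Weyl group $W_P$ is the stabilizer of $I$ in $W$. This
is also the stabilizer of $\F\setminus I=w_0I$, so $P$ is self-opposite. This
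proves~(a).

For $y=gP$ in $Y:=G/P$ we write $y\Phi:=g\Phi$. If $v\in W$ and
$\Phi\cap v\Phi=\emptyset$, then $vI\subset w_0I$. Equality holds by counting,
so $v\in w_0W_P$. Conversely $\Phi\cap w\Phi=\emptyset$. The Bruhat
decomposition now gives
\begin{equation}\label{Eqn:opposite}
y\Phi\cap y'\Phi=\emptyset\iff\text{$y$ and $y'$ are opposite.}
\end{equation}

\emph{Step 2: uniform contraction.} Consider the sets
\begin{equation*}
Y_s:=\{y\in Y;\ y\Phi\subset D_s\}\subset
Y'_s:=\{y\in Y;\ y\Phi\subset O_s\}.
\end{equation*}
The first is compact and non-empty, the second is open, and
$s(Y'_{s'})\subset Y_s$ for $s'\neq s^{-1}$. They play the role of the
multicones in~\cite{BPS}. By~\eqref{Eqn:opposite} the closure of $Y'_s$ lies in
the cell opposite to a point of $Y_{s^{-1}}$. Thus $Y'_s$ is a bounded open
subset of a complex affine space, and we can use the Carath\'eodory metric, in
the manner of Earle and Hamilton~\cite{EH}.

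For $y\in Y'_s$ let $\mathcal{H}_s(y)$ be the set of holomorphic functions from
$Y'_s$ to the unit disc that vanish at $y$ and on all components not containing
$y$. For $\zeta\in T_yY$ put
$\|\zeta\|_s:=\sup\{|df(\zeta)|;\ f\in\mathcal{H}_s(y)\}$. On compact subsets of
$Y'_s$ this norm is comparable to a $K$-invariant Hermitian metric on $Y$, by
boundedness of $Y'_s$ and the Cauchy estimates.

There is $\kappa\in(0,1)$ such that $|f|<\kappa$ on $Y_s$ for all $s\in S$,
$y\in Y_s$ and $f\in\mathcal{H}_s(y)$. Otherwise Montel's theorem would give a
holomorphic function on a component of some $Y'_s$ that is bounded by $1$, has a
zero, and attains the modulus $1$. Now let $y\in Y'_{s'}$ with $s'\neq s^{-1}$
and let $f\in\mathcal{H}_s(sy)$. On the component of $y$ the function
$\kappa^{-1}f\circ s$ agrees with an element of $\mathcal{H}_{s'}(y)$. Hence
$\|s_*\zeta\|_s\leq\kappa\|\zeta\|_{s'}$. Fix non-empty open sets
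$Y''_s\Subset Y'_s$. By iteration we find $C>0$ such that every reduced word
$\gamma=s_1\dotsm s_n$ satisfies
\begin{equation}\label{Eqn:contraction}
\|d\gamma_y\|\leq C\kappa^n\quad\text{for all }y\in Y''_{s_n}.
\end{equation}

Use the exponential map to identify the cell opposite to $wP$ with the sum
$\lie{n}$ of the root spaces not contained in $\lie{p}$, and give $\lie{n}$ a
Hermitian norm for which these root spaces are orthogonal. Since the cell is
dense and $K$ is compact, there is a closed ball $\mathbb{B}\subset\lie{n}$
about $0$ that meets $k'Y''_s$ for all $k'\in K$ and $s\in S$. Write
$\gamma=ke^{a(\gamma)}k'$ and choose $y\in Y''_{s_n}$ with $k'y\in\mathbb{B}$.
The element $e^{a(\gamma)}$ acts linearly on $\lie{n}$, maps $\mathbb{B}$ into
itself, and has the eigenvalue $e^{-\alpha(a(\gamma))}$ for each simple root
$\alpha$ with $s_\alpha\notin W_P$. On $\mathbb{B}$ the flat metric is
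comparable to the $K$-invariant one. Thus~\eqref{Eqn:contraction} yields
$e^{-\alpha(a(\gamma))}\leq C'\kappa^n$ with $C'$ independent of $\gamma$. This
is~\eqref{Eqn:Anosov}, and~(b) is proved.

\emph{Step 3: the inclusion $\xi(z)\Phi\subset\Lambda_z$.} Let $\gamma$ be a
cyclically reduced word with first letter $s_1$. All positive powers of $\gamma$
map the open set $Y'_{s_1}$ into $Y_{s_1}$, so
$\xi(\gamma\gamma\dotsm)\in Y_{s_1}$. Periodic words are dense in
$\partial\Gamma$, hence $\xi(z)\in Y_{s_1}$ for every $z=s_1s_2\dotsm$. Put
$g_n:=s_1\dotsm s_n$. By equivariance $g_n^{-1}\xi(z)\in Y_{s_{n+1}}$ for all
$n$, which means that $\xi(z)\Phi\subset\Lambda_z$.

\emph{Step 4: the reverse inclusion.} By Step~1 and
Lemma~\ref{Lem:attractor}(c) some $h\in\lie{a}$ is adapted to $(\Phi,w\Phi)$.
Since $W_P$ stabilizes both sets, $h_0:=\sum_{v\in W_P}vh$ is adapted as well.
This element is centralized by the Levi subgroup $P\cap wPw^{-1}$, which is the
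stabilizer of $(eP,wP)$. Therefore
\begin{equation*}
\eta(gP,gwP):=\Ad(g)h_0
\end{equation*}
defines a continuous equivariant map from the set of opposite pairs to
$\lie{g}$, and $\eta(y,y')$ is adapted to $(y\Phi,y'\Phi)$. The compact set
$\Sigma:=\bigcup_{s\neq s'}Y_s\times Y_{s'}$ consists of opposite pairs. Hence
there is $\varepsilon>0$ such that
\begin{equation*}
e^{t\eta(y,y')}(D_s)\subset O_s\quad\text{for all $(y,y')\in\Sigma$, $s\in S$
and $|t|\leq\varepsilon$.}
\end{equation*}

Now take $y=\xi(z)$ and any $y'\in Y_{s'}$ with $s'\neq s_1$. For $n\geq1$ the
pair $(g_n^{-1}y,g_n^{-1}y')$ lies in
$Y_{s_{n+1}}\times Y_{s_n^{-1}}\subset\Sigma$. So for $|t|\leq\varepsilon$ we
obtain
\begin{equation*}
e^{t\eta(y,y')}g_n(D_{s_{n+1}})
=g_ne^{t\eta(g_n^{-1}y,\,g_n^{-1}y')}(D_{s_{n+1}})\subset g_n(O_{s_{n+1}}).
\end{equation*}
By~\eqref{Eqn:fibre} the set $\Lambda_z$ is invariant under $e^{t\eta(y,y')}$
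for $|t|\leq\varepsilon$, and hence for all real $t$. It is compact and disjoint
from $y'\Phi\subset D_{s'}$. Since $\eta(y,y')$ is adapted to $(y\Phi,y'\Phi)$,
it follows that $\Lambda_z$ lies in every neighborhood of $y\Phi$. This
proves~(c).
\end{proof}

\subsection{Cocompact domains in homogeneous rational manifolds}

Let $X=G/Q$ be homogeneous rational, with $G=\Aut^0(X)$ and $Q\supset B$. Then
$\F=W/W_Q$. A subset $I\subset\F$ is a \emph{balanced ideal} if the union of the
$B$-orbits of its points is closed and $\F=I\sqcup w_0I$. We call this union a
\emph{balanced Schubert set}. The set $\Phi_I$ in Theorem~\ref{Thm:Anosov} is of
this kind, because it is closed and $B$-stable.

The theorem of Kapovich, Leeb and Porti~\cite{KLP} (see
also~\cite[Theorem~2.5]{DS}) reads as follows. If $\Gamma$ is $P$-Anosov and
$\Phi$ is a $P$-stable balanced Schubert set, then $\Gamma$ acts properly and
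cocompactly on
\begin{equation*}
\Omega(\Gamma,\Phi):=X\setminus\bigcup_{z\in\partial\Gamma}\xi(z)\Phi.
\end{equation*}

\begin{cor}\label{Cor:Converse}
For a free subgroup $\Gamma\subset G$ of rank $r\geq2$ the following are
equivalent.
\begin{enumerate}[(i)]
\item $\Gamma$ acts properly and cocompactly on a domain $\Omega\subset G/Q$.
\item $\Gamma$ is a Schottky group on $G/Q$.
\item $\Gamma$ is $P$-Anosov for some $P$ that stabilizes a balanced Schubert
set $\Phi\subset G/Q$.
\end{enumerate}
The domains in \textup{(i)} are exactly the sets $\Omega(\Gamma,\Phi)$ with
$\Phi$ as in \textup{(iii)}.
\end{cor}

\begin{proof}
Proposition~\ref{Prop:Maskit} and Theorem~\ref{Thm:Anosov} give
(i)$\Rightarrow$(ii)$\Rightarrow$(iii), together with
$\Omega=\Omega(\Gamma,\Phi)$. Assume~(iii). The compact $H$-stable set
$\Phi\cap w\Phi$ misses $X^H$, so it is empty, and the sets $\xi(z)\Phi$ are
pairwise disjoint. Their union is thus a locally trivial bundle with fiber
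$\Phi$ over a Cantor set, and has topological dimension at most $\dim_\R X-2$.
Such a set does not separate $X$, see~\cite[Chapter~IV]{HW}. Hence
$\Omega(\Gamma,\Phi)$ is a domain, and~(i) follows from the theorem just quoted.
\end{proof}

\begin{ex}
The only balanced Schubert set in $\PP_{2n+1}$ is a linear $\PP_n$. Therefore,
for every Schottky group on $\PP_{2n+1}$, the complement of $\U$ is a Cantor
family of disjoint linear subspaces of dimension $n$, as in Nori's examples.
\end{ex}

\section{Homogeneous rational manifolds admitting Schottky groups}

In this section $X=G/Q$ with $G$ semisimple. We number simple roots as
in~\cite{Bou}, and $P_1$ and $P_{1,6}$ denote the parabolic subgroups obtained
by removing the indicated nodes from the Dynkin diagram.

\subsection{The signature}

\begin{thm}\label{Thm:Signature}
A homogeneous rational manifold $X$ admits a Schottky group if and only if its
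signature $\sigma(X)$ is zero, and then it admits Schottky groups of every rank
$r\geq2$. We have $\sigma(X)\neq0$ if and only if each irreducible factor of $X$
is one of the following:
\begin{enumerate}[(1)]
\item the manifold of flags in $\C^n$ with successive quotients of dimensions
$n_1,\dotsc,n_k$, where $n=\sum n_i$ and at most one $n_i$ is odd;
\item a quadric $Q_{4m}$;
\item $E_6/P_1\simeq E_6/P_6$ or $E_6/P_{1,6}$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $G=\Aut^0(X)$, which has finite index in $\Aut(X)$. Let $W(q)$ and $W_Q(q)$
be the length generating functions of $W$ and $W_Q$. By the Bruhat decomposition
$p(q):=W(q)/W_Q(q)=\sum_kb_{2k}(X)q^k$, and all cohomology classes are of type
$(k,k)$. The Hodge index theorem gives $\sigma(X)=p(-1)$; in odd dimension both
sides vanish. By a theorem of Eng~\cite{En}, $p(-1)$ is the number of fixed
points of $w_0$ in $W/W_Q$. The first assertion now follows from
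Theorem~\ref{Thm:Kaehler}.

Since $p$ is multiplicative, we may suppose that $G$ is simple and $Q\neq G$. We
have $W(q)=\prod_i(1+q+\dotsb+q^{d_i-1})$, where the $d_i$ are the degrees of
$W$. Thus $\sigma(X)\neq0$ if and only if $W$ and $W_Q$ have the same number of
even degrees. As $W_Q$ has smaller rank, $W$ must then have an odd degree. This
leaves the types $\mathsf{A}_{n-1}$, $\mathsf{D}_{2m+1}$ with $m\geq2$, and
$\mathsf{E}_6$.

In type $\mathsf{A}_{n-1}$ the condition reads
$\sum\lfloor n_i/2\rfloor=\lfloor n/2\rfloor$, which is~(1). Type
$\mathsf{D}_{2m+1}$ has $2m$ even degrees, so $Q$ must be maximal and all
degrees of $W_Q$ must be even. Among the types $\mathsf{A}_{2m}$ and
$\mathsf{A}_{k-1}\times\mathsf{D}_{2m+1-k}$, $1\leq k\leq2m-1$, this holds only
for $\mathsf{D}_{2m}$, which gives~(2). (The quadric $Q_4$ already occurs
in~(1).) Finally, $\mathsf{E}_6$ has four even degrees. For a subdiagram whose
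components are of type $\mathsf{A}$, the number of even degrees is the maximal
number of pairwise non-adjacent nodes, which is at most three. The other proper
subdiagrams are of type $\mathsf{D}_4$ or $\mathsf{D}_5$ and have four even
degrees. This gives~(3).
\end{proof}

\begin{ex}
The Gra{\ss}mannian $\mathrm{Gr}_k(\C^n)$ admits a Schottky group if and only if
$n$ is even and $k$ is odd, and the quadric $Q_n$ if and only if $4\nmid n$.
Schottky groups exist on all flag manifolds of positive dimension of the types
$\mathsf{B}_n$, $\mathsf{C}_n$, $\mathsf{D}_{2m}$, $\mathsf{E}_7$,
$\mathsf{E}_8$, $\mathsf{F}_4$ and $\mathsf{G}_2$.
\end{ex}

\subsection{Movable Schottky pairs}

Consider a holomorphic $\C^*$-action on $X$ whose fixed point set has exactly
two components $C_0$ and $C_1$. As in~\cite{MO}, the pair $(C_0,C_1)$ is
\emph{movable} if $C_0\cup C_1$ has arbitrarily many pairwise disjoint
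translates under $\Aut(X)$.

\begin{thm}\label{Thm:Pairs}
Let $X$ be homogeneous rational. The pair $(C_0,C_1)$ is movable if and only if,
up to isomorphism, $X=X'\times X''$ and $C_i=C'_i\times X''$, where $\C^*$ acts
trivially on $X''$, and $X'$ and the disjoint submanifolds $C'_0,C'_1$ are as
follows:
\begin{enumerate}[(1)]
\item $\PP_{2n+1}$ with two linear subspaces $\PP_n$, $n\geq0$;
\item $Q_{4n+2}$ with two linear subspaces $\PP_{2n+1}$, $n\geq1$;
\item $\mathrm{IGr}_n(\C^{2n+1})$ with two copies of
$\mathrm{IGr}_{n-1}(\C^{2n-1})$, $n\geq2$;
\item $Q_{2n+1}$ with two linear subspaces $\PP_n$, $n\geq1$;
\item the Lagrangian Gra{\ss}mannian $\mathrm{LGr}_n(\C^{2n})$ with two copies
of $\mathrm{LGr}_{n-1}(\C^{2n-2})$, $n\geq2$.
\end{enumerate}
In \textup{(3)} and \textup{(5)}, $C'_0$ and $C'_1$ consist of the subspaces
containing one or the other of two non-orthogonal isotropic lines. Modulo its
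kernel, the action is free on $X\setminus(C_0\cup C_1)$ exactly in the cases
\textup{(1)--(3)}.
\end{thm}

\begin{proof}
A non-trivial $\C^*$-action has at least two fixed components. Hence our action
is non-trivial on exactly one irreducible factor of $X$. Since $\Aut(X)$ has
finitely many components, the pigeonhole principle shows that a movable pair has
arbitrarily many disjoint translates under $\Aut^0(X)$. We may therefore assume
that $G=\Aut^0(X)$ is simple and that the action is generated by a dominant
$h\in\lie{a}$. Let $C_1$ and $C_0$ be the loci where $\mu^h$ is maximal and
minimal. By~\eqref{Eqn:cells} they are stable under $B^+$ and $B^-$,
respectively. If $w_0h=-h$, then $C_0=wC_1$, and the pair is movable by the last
paragraph of Subsection~\ref{Subs:Construction}.

Suppose conversely that the pair is movable. By density of $B^\pm wB^\pm$ both
$C_0$ and $C_1$ are displaced by $w$. The components of $X^h$ are orbits of
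$Z_G(h)$ and correspond to the orbits of the stabilizer $W_h$ of $h$ in $W/W_Q$.
So there are two such orbits, and $w_0$ interchanges them.

The number of orbits is the scalar product of the permutation characters of $W$
on $W/W_h$ and on $W/W_Q$. Each contains the trivial character once, and
contains the reflection character with multiplicity equal to the corank of the
subgroup. Hence both coranks are one. After scaling, $h$ is a fundamental
coweight $\varpi_i^\vee$, and $W_Q$ is the stabilizer of a fundamental weight
$\varpi_j$. The function $v\mapsto\langle v\varpi_j,h\rangle$ on $W/W_Q$ has sum
zero and is constant on the two orbits, which have the same size. Its values are
therefore $\pm c$, where $c=\langle\varpi_j,\varpi_i^\vee\rangle$ is the
coefficient of $\alpha_i$ in $\varpi_j$. Since $w_0$ changes its sign and
$W\varpi_j$ spans $\lie{a}^*$, we get $w_0h=-h$.

Apply to $\varpi_j$ the simple reflections along the path from $j$ to $i$ in the
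Dynkin diagram. This lowers the pairing with $h$ by an integer $m$. Here $m=1$
unless $\alpha_j$ is long and $\alpha_i$ is short, in which case $m$ is the
multiplicity of the multiple bond. Consequently
\begin{equation}\label{Eqn:Cartan}
2c=m.
\end{equation}
We compare this with the tables of fundamental weights in~\cite{Bou}. For
$\mathsf{G}_2$ and $\mathsf{E}_8$ the number $c$ is an integer while $m$ is odd.
For $\mathsf{E}_6$ we have $3c\in\Z$, and for $\mathsf{E}_7$ we have $c\geq1$.
For $\mathsf{F}_4$ we have $c\geq2$, except for $(i,j)=(1,4)$, where $c=m=1$.
Thus~\eqref{Eqn:Cartan} excludes all exceptional types.

For $\mathsf{A}_l$ the condition $w_0h=-h$ means $l=2i-1$. Then
$2c=\min(j,2i-j)$, so $j\in\{1,l\}$, and we obtain~(1). For $\mathsf{B}_l$ we
have $c=\min(i,j)$ if $j<l$ and $c=i/2$ if $j=l$, while $m=2$ exactly if
$j<i=l$. The solutions $(i,j)=(1,l)$ and $(l,1)$ give~(3) and~(4). For
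$\mathsf{C}_l$ the roles of $i$ and $j$ are interchanged, and the solutions
$(1,l)$ and $(l,1)$ give~(5) and~(1). For $\mathsf{D}_l$, $l\geq4$, we have
$c=\min(i,j)$ if neither node is a spin node, $c=\min(i,j)/2$ if exactly one is,
and $c\in\{l/4,(l-2)/4\}$ if both are. Up to diagram automorphisms the solutions
are $(1,l)$, which gives~(3), and $(l,1)$. In the latter case $w_0h=-h$ holds if
and only if $l$ is even, and we obtain~(2).

In each of these cases the weight decomposition of the standard representation
shows that $X^h$ has exactly the two stated components, and $w_0h=-h$. Finally,
the non-zero weights of $h$ on the tangent spaces along $C_0$ are all equal
in~(1)--(3), whereas in~(4) and~(5) both $1$ and $2$ occur. Every non-constant
orbit comes arbitrarily close to $C_0$, where the action can be linearized. This
proves the last assertion.
\end{proof}

\begin{rem}
The families (1)--(3) are those of~\cite[Theorem~4.2]{MO}, and (4) is the
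additional example given in that paper. Cocompact domains in the Lagrangian
Gra{\ss}mannian of the kind produced by~(5) occur in~\cite{GW}. A comparison of
Theorems~\ref{Thm:Signature} and~\ref{Thm:Pairs} shows that many manifolds, for
instance $\mathrm{Gr}_3(\C^6)$, admit Schottky groups but no movable pair.
\end{rem}

\end{document}
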